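\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cw}{\circledast}
\newcommand{\Log}{\mathbb{L}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FOf}{\mathsf{FO[finite]}}
\newcommand{\FOc}{\mathsf{FO[cut]}}
\newcommand{\FOfc}{\mathsf{FO[finite,cut]}}
\newcommand{\FOs}{\mathsf{FO[scattered]}}
\newcommand{\PSPACE}{\textup{\textsc{PSpace}}}
\newcommand{\om}{^{\omega}}
\newcommand{\os}{^{\omega^*}}
\newcommand{\gJ}{\mathrel{\mathcal J}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
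\newcommand{\Pow}{\mathcal P}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\fst}{\mathrm{fst}}
\newcommand{\lst}{\mathrm{lst}}

\title{Separation by regular expressions over countable words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colcombet and Sreejith matched five classes of regular expressions over countable words with five logics and five varieties of $\cw$-monoids, so that membership in each class is decidable. We extend this theorem from membership to separation. For each of the five classes, we describe the pointlike sets by an explicit saturation. We show that two separable languages recognized by a $\cw$-monoid of size $n$ have a separator of quantifier rank $O(n^4)$, and that separation is \PSPACE-complete. The bounds also apply to finite words, where they show that star-free separation is \PSPACE-complete.
\end{abstract}

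\section{Introduction and contributions}

A countable word is a labelled countable linear ordering. A language of countable words is definable in monadic second-order logic (MSO) exactly when a finite $\cw$-monoid recognizes it~\cite{CCP}. Colcombet and Sreejith characterized five fragments of MSO by identities~\cite{CS15}, and then by classes of regular expressions~\cite{CS25}. The table lists them. Its last column is used in Section~\ref{sec:alg}.

\begin{center}
\begin{tabular}{lll}
Logic $\Log$ & $\Log$-expressions & Admissible idempotents\\\hline
$\FO$ & marked star-free & all\\
$\FOf$ & marked & ordinal or ordinal$^*$\\
$\FOc$ & power-free & scattered\\
$\FOfc$ & scatter-free & scattered\\
$\FOs$ & scatter & shuffle
\end{tabular}
\end{center}

Their theorem decides whether one language belongs to a class. The \emph{separation problem} is more general. Given recognizable languages $K$ and $L$, it asks whether some language of the class contains $K$ and is disjoint from $L$. Membership is the case where $L$ is the complement of $K$.

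\begin{example}\label{ex:intro}
Over a one-letter alphabet, let $K$ be the set of finite words.
\begin{itemize}
\item Let $L$ be the set of non-empty scattered words with no first position. Neither $K$ nor $L$ is $\FO$-definable, but the $\FO$-sentence ``the word is empty or has a first position'' separates them.
\item Let $L$ be the set of non-scattered words. Then $\FOf$ separates $K$ from $L$, but $\FO$ does not (Example~\ref{ex:merge}).
\end{itemize}
\end{example}

To a morphism $h$ into a finite $\cw$-monoid $M$ we attach a computable family $\Sat_\Log(h)$ of subsets of $M$ (Definition~\ref{def:sat}). With the definitions still to come, our result reads as follows.

\begin{theorem}[main theorem]\label{thm:main}
Let $\Log$ be one of the five logics. Let $K,L\subseteq\Sigma^\cw$ be recognized by $h\colon\Sigma^\cw\to M$, and let $n=|M|$. The following are equivalent:
\begin{enumerate}
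\item an $\Log$-sentence separates $K$ from $L$;
\item an $\Log$-sentence of quantifier rank $O(n^4)$ separates $K$ from $L$;
\item an $\Log$-expression separates $K$ from $L$;
\item no set in $\Sat_\Log(h)$ meets both $h(K)$ and $h(L)$.
\end{enumerate}
The constant in (2) is absolute, and a separator can be computed when one exists. For each of the five logics, deciding these conditions is \PSPACE-complete.
\end{theorem}

In the last statement the shuffle operation of $M$, whose table has exponential size, is given by a Boolean circuit. The other operations are given by tables. Two languages with different recognizers are handled by taking the product.

The theorem covers separation over scattered words, over countable ordinals and over finite words, since $K$ and $L$ may consist of such words only. In particular we obtain:

\begin{corollary}\label{cor:finite}
Over finite words, separation by star-free languages is \PSPACE-complete, for inputs given by monoids or by nondeterministic automata.
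\end{corollary}

The contributions are thus (i) the saturation and the proof that it yields exactly the pointlike sets, (ii) the polynomial bound on quantifier rank, and (iii) matching complexity bounds. The equivalence of (1) and (3) is the theorem of~\cite{CS25}, and expressions play no further role here. From~\cite{CS15} we use only the direction from logic to identities.

\subsection*{Related work}

Henckell~\cite{Hen} computed the aperiodic pointlike sets of a finite semigroup by saturation, and Almeida~\cite{Alm} related pointlike sets to separation. Place and Zeitoun~\cite{PZ16} gave a logical proof, with an exponential bound on quantifier rank, and treated $\omega$-words. They later placed star-free separation between \PSPACE{} and exponential time~\cite{PZ18}. Corollary~\ref{cor:finite} closes that gap.

The closest work is that of Colcombet, van Gool and Morvan~\cite{CGM}, who decided $\FO$-separation over countable ordinals. We follow their scheme of merge operations and definable approximations of the product, but with a different induction. Over scattered words, $\FO$-membership was decided by B\`es and Carton~\cite{BC}. We know of no earlier separation result for any of the five logics over scattered or general countable words.

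Several tools are borrowed. The structure theory of $\cJ$-classes and the $\cw$-monoid detecting perfect sets come from~\cite{CS25}. Compressing runs and then pairs of letters follows Je\.z's recompression~\cite{Jez}. Both polynomial bounds rest on Jecker's theorem on Boolean matrices~\cite{Jec}. Hiding runs of automata behind indistinguishable tags is an idea of~\cite{PZ18}.

\subsection*{Structure of the document}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} defines the saturation and shows that its members are pointlike. Section~\ref{sec:complete} proves the converse by constructing formulas. Section~\ref{sec:complexity} determines the complexity.

\section{Preliminaries: words and logics}\label{sec:prelim}

\subsection{Orderings and countable words}

All orderings are countable. An ordering is \emph{dense} if it has at least two points and no two consecutive ones. It is \emph{scattered} if no subordering is dense. A \emph{cut} splits it into a prefix and a suffix. A cut is a \emph{gap} if both parts are non-empty, the prefix has no maximum and the suffix has no minimum. An interval $[x,y]$ is \emph{discrete} if each of its points other than $y$ has a successor and each other than $x$ has a predecessor.

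We use the following standard facts. An ordering without gaps is scattered. A scattered sum of scattered orderings is scattered. A non-scattered ordering has a partition into intervals that is densely ordered. An infinite discrete interval consists of a copy of $\omega$, a sum of copies of $\mathbb Z$, and a copy of $\omega^*$.

The set of countable words over a finite alphabet $\Sigma$ is $\Sigma^\cw$. The \emph{perfect shuffle} of $Q\subseteq\Sigma$ is the word of domain $\mathbb Q$ over $Q$ in which every letter of $Q$ occurs densely. It is unique up to isomorphism. Substituting words $u_i$ for its letters gives $\{u_1,\dots,u_k\}^\eta$. \emph{Shelah's lemma}~\cite{She} says that a word with dense domain has an interval $(x,y)$ that is a perfect shuffle: choose $x<y$ so that $(x,y)$ has as few distinct letters as possible.

For a set $Y$ of letters, a \emph{$Y$-position} is a position labelled in $Y$. A word is \emph{$Y$-dense} if every interval with at least two positions contains a $Y$-position. We write $y$-dense for $\{y\}$-dense.

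\subsection{The five logics}

$\FO$ is first-order logic with the order and the letter predicates. The other four logics add quantifiers over finite sets, over cuts, over both, or over scattered sets. Quantifier rank counts quantifiers of all kinds. All five logics allow relativization to a definable interval.

$\FOs$ simulates the other two set quantifiers with constant overhead in rank. Indeed, a cut is the downward closure of a scattered set, and a scattered set is finite if all its non-empty subsets have a minimum and a maximum. We call $\FO$ and $\FOc$ the \emph{aperiodic logics}. The other three can quantify over finite sets.

\section{Algebras and saturation}\label{sec:alg}

\subsection{$\cw$-monoids and their structure}

A \emph{$\cw$-monoid} is a set $N$ with a map $\pi\colon N^\cw\to N$ such that $\pi(a)=a$ and $\pi(\prod_i u_i)=\pi(\prod_i\pi(u_i))$. We call $\pi(u)$ the \emph{value} of $u$. The derived operations are $1$, $ab$, $a\om$, $a\os$ and the shuffle $P^\eta$ for $\emptyset\ne P\subseteq N$.

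An idempotent $e$ is \emph{ordinal} if $e\om=e$, \emph{ordinal$^*$} if $e\os=e$, \emph{scattered} if it is both, and a \emph{shuffle idempotent} if $\{e\}^\eta=e$. It is \emph{shuffle simple} if $(\{e\}\cup P)^\eta=e$ whenever $eae=e$ for all $a\in P$. Shuffle idempotents are scattered.

The following facts and their left--right duals hold in every finite $\cw$-monoid $N$. Fact (F1) is classical, (F2) and (F3) are from \cite[Section~4]{CS25}, (F4) and (F5) are from~\cite{CCP}, and (F6) is Ramsey's theorem.

\begin{description}
\item[(F1)] If $a\gJ b$ and $a\le_{\mathcal L}b$, then $a\gL b$. If $a\gL a'$ and $b\gR b'$, then $acb\gJ a'cb'$. In particular, if $b$, $ab$ and $bc$ lie in one $\cJ$-class, so does $abc$. For an idempotent $e$, the class $\cH(e)$ equals $\cJ(e)\cap eNe$ and is a group.
\item[(F2)] If $e\gJ f$ are idempotents, then $e\om\gL f\om$. We call their $\cJ$-class \emph{$\omega$-stable} if it contains $e\om$, and define \emph{$\omega^*$-stable} dually.
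\item[(F3)] An $\omega$-stable class is $\cH$-trivial and contains an ordinal idempotent. A $\cJ$-class contains at most one scattered idempotent.
\item[(F4)] $P^\eta$ is a shuffle idempotent. If $1\in P$, $Q\subseteq P\cup PP^\eta P$, and $Q$ meets $PP^\eta P$, then $Q^\eta=P^\eta$.
\item[(F5)] A subset closed under the derived operations is closed under $\pi$.
\item[(F6)] A product indexed by $\omega$ can be regrouped as $afff\cdots$ with $f$ idempotent.
\end{description}
A direct computation gives one more fact.
\begin{description}
\item[(F7)] If $e$ is idempotent and $e\om e\os=e$, then $z=e\os e\om$ is a scattered idempotent and $e\om ze\os=e$.
\end{description}

\subsection{The five varieties}

Fix a logic $\Log$. An idempotent is \emph{admissible} if it is of the kind listed for $\Log$ in the table of the introduction.

\begin{theorem}[\cite{CS15}; see also \cite{CS25}]\label{thm:CS}
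In the syntactic $\cw$-monoid of an $\Log$-definable language, shuffle idempotents are shuffle simple. If $\Log\neq\FOs$, scattered idempotents are shuffle idempotents. If $\Log$ is $\FO$ or $\FOf$, admissible idempotents satisfy $e\om e\os=e$. If $\Log$ is an aperiodic logic, the monoid is aperiodic.
\end{theorem}

Call a finite $\cw$-monoid with these properties an \emph{$\Log$-monoid}. The properties are preserved by finite products. By (F7), every admissible idempotent $e$ of an $\Log$-monoid satisfies
\begin{equation}\label{eq:adm}
e\om e\os=e,\qquad\text{and $e\os e\om$ is shuffle simple.}
\end{equation}

\begin{lemma}\label{lem:absorb}
Let $z$ be a shuffle simple idempotent of a finite $\cw$-monoid $N$, and let $P=\{a\mid zaz=z\}$. Then $z\,\pi(v)\,z=z$ for every $z$-dense word $v$ over $P$.
\end{lemma}

\begin{proof}
Note that $1,z\in P$ and $P^\eta=z$. Let $u=zvz$. For $z$-positions $x\le y$ of $u$, put $x\sim y$ if $\pi(u[x,y])=z$. This value lies in $zNz$ and $\cH(z)=\{z\}$, so $x\sim y$ holds as soon as $x$ and $y$ lie in a factor of value $z$. Hence $\sim$ defines an equivalence whose classes are convex among the $z$-positions. The convex hull of a class has value $z$, because $z=zz=z\om=z\os$. We must show that there is only one class.

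Suppose there are several. At most one position lies between the hulls of two consecutive classes. Since $zz=z=zaz$ for $a\in P$, two such classes would coincide. So the classes are densely ordered.

Attach each position outside the hulls to a hull adjacent to it, if there is one, and otherwise leave it as a piece on its own. Since $u$ is $z$-dense, the resulting pieces are densely ordered, and those containing a hull occur densely. The latter have values in $PzP$, and the others have values in $P$. By Shelah's lemma and (F4), some infinite interval of pieces has value $z$. It contains two distinct classes, a contradiction.
\end{proof}

\subsection{Merges and saturation}

Fix $h\colon\Sigma^\cw\to M$ with $|M|=n$. The non-empty subsets of $M$ form a $\cw$-monoid $\Pow(M)$, in which the value of $(X_i)_i$ is $\{\pi((x_i)_i)\mid x_i\in X_i\}$. This product is monotone for inclusion.

\begin{definition}\label{def:sat}
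A \emph{merge} takes arguments in $\Pow(M)$, has an idempotent \emph{base} $E$, and returns a set $F$. There are three kinds. The family $\cA$ may be empty.
\begin{description}
\item[(A)] (Only for the aperiodic logics.) The argument is an element $X$ of a subgroup of $\Pow(M)$ with identity $E$, and $F=\bigcup_{i\ge1}X^i$.
\item[(B)] The arguments are an admissible idempotent $E$ and a family $\cA$ with $E\om AE\os=E$ for all $A\in\cA$. With $Z=E\os E\om$,
\[F=E\cup\bigcup\bigl\{E\om\,\pi(v)\,E\os\bigm| v\text{ a $Z$-dense word over }\{Z\}\cup\cA\bigr\}.\]
\item[(C)] The arguments are an admissible idempotent $E$ and a family $\cA$. Either $E$ is ordinal and $AE=A$, $EA=E$ for all $A\in\cA$, or $E$ is ordinal$^*$ and $EA=A$, $AE=E$ for all $A\in\cA$. Then
\[F=\bigcup\{E\,\pi(v)\,E\mid v\in\cA^\cw\}.\]
\end{description}
The \emph{saturation} $\Sat_\Log(h)$ is the least sub-$\cw$-monoid of $\Pow(M)$ that contains $\{h(a)\}$ for all $a\in\Sigma$ and is closed under merges.
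\end{definition}

From now on $S=\Sat_\Log(h)$, and Green's relations between sets are those of $S$.

\begin{example}\label{ex:merge}
Let $M=\{1,f,i,d\}$ classify words as empty, finite non-empty, infinite scattered, or non-scattered. For $\FO$, merge (B) with $E=\{f\}$ and $\cA=\emptyset$ returns $\{f,i,d\}$. Merging only the two sides of each identity of Theorem~\ref{thm:CS} would produce $\{f,i\}$ and $\{i,d\}$, but no set containing both $f$ and $d$. This is why the merges range over whole families of words.
\end{example}

\begin{lemma}\label{lem:drop}
In a merge with arguments in $S$, every argument is $\ge_\cJ E$, we have $E\subseteq F$, and either $F=E$ or $F<_\cJ E$.
\end{lemma}

\begin{proof}
The first two claims and the equality $F=EFE$ are immediate. If $F\gJ E$, then $F\in\cH(E)$, so $F^k=E$ for some $k\ge1$. Multiplying $E\subseteq F$ repeatedly by $F$ gives $E\subseteq F\subseteq F^2\subseteq\dots\subseteq F^k=E$.
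\end{proof}

\subsection{Saturated sets are pointlike}

A set $X\in\Pow(M)$ is \emph{pointlike} if every finite partition of $\Sigma^\cw$ into $\Log$-definable languages has a part $B$ with $X\subseteq h(B)$.

\begin{lemma}\label{lem:sound}
The pointlike sets form a sub-$\cw$-monoid of $\Pow(M)$ that is closed under non-empty subsets and under merges. In particular, every member of $S$ is pointlike.
\end{lemma}

\begin{proof}
Let $g\colon\Sigma^\cw\to N$ be a finite product of syntactic morphisms of $\Log$-definable languages. Then $N$ is an $\Log$-monoid. Put
\[R=\{(t,X)\in N\times\Pow(M)\mid X\subseteq h(g^{-1}(t))\}.\]
This is a sub-$\cw$-monoid of $N\times\Pow(M)$. Call $t$ a \emph{lift} of $X$ if $(t,X)\in R$, and let $\mathcal Q$ be the family of sets that have a lift for every such $g$. Then $\mathcal Q$ is a sub-$\cw$-monoid, contains each $\{h(a)\}$, and is closed under non-empty subsets. Its members are pointlike, since every finite definable partition is recognized by some $g$.

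We prove that $\mathcal Q$ is closed under merges. This gives $S\subseteq\mathcal Q$. The construction of Section~\ref{sec:complete}, which does not use the present lemma, shows that every pointlike set is included in a member of $S$. So $\mathcal Q$ is exactly the family of pointlike sets, and the lemma follows.

Fix $g$. A common lift of several sets is a lift of their union. For (A), let $t$ lift $X$. By aperiodicity $t^i$ is eventually constant, and this constant lifts every power of $X$.

For (B) and (C), the lifts of $E$ form a subsemigroup $T$ of $N$. Let $T_0$ be its minimal ideal, which is a union of groups. We first find an idempotent $e\in T_0$ that is ordinal, ordinal$^*$ or shuffle whenever $E$ is. Start from any idempotent $e_0\in T_0$, and keep it if $E$ has none of these properties.
\begin{itemize}
\item If $E$ is a shuffle idempotent, take $e=\{e_0\}^\eta$. It lies in $T$, and $e=ee_0e$ shows $e\in T_0$.
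\item If $E$ is ordinal but not ordinal$^*$, take $e=e_0\om=e_0e_0\om\in T_0$. The class $\cJ(e_0)\supseteq T_0$ is $\omega$-stable, hence $\cH$-trivial, so $e$ is idempotent. By (F1) and (F2), $e\om\gL e_0\om\gL e$ and $e\om\gR e$. Thus $e\om=e$. The ordinal$^*$ case is dual.
\item If $E$ is scattered but not shuffle, take $e=e_0\os e_0\om\in T_0$ and apply the same argument on both sides.
\end{itemize}
So $e$ is admissible and satisfies~\eqref{eq:adm}. Put $z=e\os e\om$. The class $\cJ(e)$ is $\cH$-trivial and $eTe$ is a group, so $eTe=\{e\}$.

In case (B), $z$ lifts $Z$. If $a$ lifts $A\in\cA$, then $e\om ae\os\in eTe$. Hence $e\om ae\os=e$ and $zaz=z$. A $Z$-dense word $v$ therefore lifts letter by letter to a word $\tilde v$ as in Lemma~\ref{lem:absorb}. Then $E\om\pi(v)E\os$ has the lift
\[e\om\pi(\tilde v)e\os=e\om z\,\pi(\tilde v)\,z\,e\os=e\om ze\os=e.\]
So $e$ lifts $F$.

In case (C), assume by symmetry that $E$ is ordinal, with $AE=A$ and $EA=E$. Then $z=e\os$, $ez=e$ and $ze=z$. Each $A\in\cA$ has a lift $a$ with $ae=a$. Then $ea\in eTe$, so $ea=e$. It follows that $az=a$ and $zaz=z$. Lift $v\in\cA^\cw$ and replace each letter $a$ by the two letters $az$. This gives a word $\tilde v$ whose value lifts $\pi(v)$. The word $\tilde ve$ is $z$-dense and $zez=z$, so Lemma~\ref{lem:absorb} gives
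\[e\,\pi(\tilde v)\,e=e\,z\,\pi(\tilde ve)\,z=ez=e.\]
Again $e$ lifts $F$.
\end{proof}

\section{From the saturation to formulas}\label{sec:complete}

\subsection{General structure of the construction}

This section proves the following lemma, for all five logics at once.

\begin{lemma}[main lemma]\label{lem:main}
There is a map $f\colon\Sigma^\cw\to S$ such that $h(w)\in f(w)$ for all $w$, and each $f^{-1}(X)$ is defined by a computable $\Log$-sentence of quantifier rank $O(n^4)$.
\end{lemma}

The fibres of $f$ form a definable partition, and $h(f^{-1}(X))\subseteq X$. So every pointlike set is included in a member of $S$. Together with Lemma~\ref{lem:sound}, this gives:

\begin{theorem}\label{thm:pl}
A set $X\in\Pow(M)$ is pointlike if and only if it is included in a member of $\Sat_\Log(h)$.
\end{theorem}

The equivalences of Theorem~\ref{thm:main} follow. A separator and its complement form a definable partition, so (1) implies (4). Under (4), the language $\{w\mid f(w)\cap h(K)\neq\emptyset\}$ separates $K$ from $L$, which gives (2). Clearly (2) implies (1).

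We construct $f$ by descending a chain of ideals $S=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_d=\emptyset$. The successor $I'$ of an ideal $I$ is obtained as follows.
\begin{itemize}
\item \emph{Squaring step.} If $I^2\ne I$, then $I'=I^2=\{XY\mid X,Y\in I\}$.
\item \emph{Removal step.} If $I^2=I$, then $I'$ is $I$ minus its maximal $\cJ$-classes. Each of these classes contains a product of two of its own elements, so it contains an idempotent.
\end{itemize}

\begin{lemma}\label{lem:chain}
The chain has length $d=O(n^3)$.
\end{lemma}

\begin{proof}
The sequence $I\supseteq I^2\supseteq I^3\supseteq\cdots$ is constant from the exponent $|S|<2^n$ on. So there are at most $n$ squaring steps in a row.

A class removed at some removal step lies strictly below a class removed at the previous one. Hence $k$ removal steps give idempotents $E_1>_\cJ\dots>_\cJ E_k$. We may assume $E_iE_{i+1}=E_{i+1}E_i=E_{i+1}$: proceeding from the top, if $E_{i+1}=XE_iY$, replace it by the $\cJ$-equivalent idempotent $E_iYE_{i+1}XE_i$.

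The map $X\mapsto\{(a,ax)\mid a\in M,\ x\in X\}$ embeds the monoid $S$ in the monoid of $n\times n$ Boolean matrices. Jecker~\cite{Jec} proved that such a chain of distinct idempotent matrices has at most $(n^2+n+2)/2$ elements.
\end{proof}

A \emph{compression of cost $c$} acts on a set of words over $S$. It partitions each word $w$ into intervals, called \emph{blocks}, and labels each block by a member of $S$ that includes the value of the block. We require that ``$x$ and $y$ are in the same block'' and ``the block of $x$ has label $X$'' be defined by $\Log$-formulas of rank less than $c$. The output $w'$ is the word of labels. By monotonicity, $\pi(w)\subseteq\pi(w')$.

A formula of rank $k$ about $w'$ translates into one of rank at most $k+c$ about $w$. To see this, represent a block by any of its positions, and let a set of positions represent the set of blocks it meets. The finite sets, cuts and scattered sets of $w$ then represent exactly those of $w'$, so only the atomic formulas change. Hence compressions compose, and their costs add.

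\begin{lemma}\label{lem:step}
For each step $(I,I')$ of the chain, a compression of cost $O(n)$ maps $I$-dense words to $I'$-dense words.
\end{lemma}

This implies Lemma~\ref{lem:main}. Replace each letter $a$ by $\{h(a)\}$, which gives an $S$-dense word, and apply the $d$ compressions. The result is $\emptyset$-dense, so it has at most one letter. Let $f(w)$ be its value.

To prove Lemma~\ref{lem:step}, fix a step $(I,I')$. Call a word \emph{collapsing} if every factor with at least two $I$-positions has its value in $I'$. In a squaring step every word is collapsing. In a removal step, Section~\ref{sec:smooth} makes the word collapsing. Section~\ref{sec:collapse} then makes a collapsing word $I'$-dense.

\subsection{The tools}

\emph{Tidying.} A word is \emph{tidy} if it is $I$-dense and no position labelled outside $I$ has a successor or a predecessor. In an $I$-dense word, join each position labelled outside $I$ to its successor if it has one, and otherwise to its predecessor if it has one. The blocks have at most three positions. Label them by their values. This compression has constant cost, produces a tidy word, and preserves being collapsing.

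\emph{Finite products.} With finite-set quantifiers, the value of a finite factor over $S$ is definable in rank $O(n)$. For each $a\in M$, guess the set of positions at which the product of the prefix contains $a$, and check the guess locally.

\emph{Counting.} For $i\le2^n$, the usual halving argument expresses ``this interval has exactly $i$ positions'' in $\FO$ with rank $O(n)$.

\subsection{Compressing smooth intervals}\label{sec:smooth}

Here $(I,I')$ is a removal step, and $J$ ranges over the $\cJ$-classes in $I\setminus I'$. By maximality, an element of $I$ that is $\cJ$-above an element of $J$ belongs to $J$.

Call $J$ \emph{settled} if every merge with arguments in $S$ and base in $J$ returns its base. If $J$ is not settled, Lemma~\ref{lem:drop} gives $E\in J$ and $F\in I'$ with $E\subseteq F$. Every $X\in J$ has the form $AEB$ with $A,B\in S$, so we can relabel it by its superset $AFB\in I'$. After tidying and relabelling, we may thus assume that $w$ is tidy and that all its letters in $I\setminus I'$ belong to settled classes.

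In each settled class $J$ choose an idempotent $E$. Take a shuffle idempotent if possible, failing that a scattered one, and failing that an ordinal or ordinal$^*$ one if there is any. Then $E$ is admissible whenever some idempotent of $J$ is. By Green's lemma, each $X\in J$ can be written
\[X=\lambda_X\rho_X,\qquad X\gR\lambda_X\gL E,\qquad E\gR\rho_X\gL X.\]
In particular $\lambda_XE=\lambda_X$ and $E\rho_X=\rho_X$. For a non-empty word $u$, let $\lst(u)$ be its last letter, or $E\om$ if it has none. Let $\fst(u)$ be its first letter, or $E\os$ if it has none.

\begin{definition}
An interval $[x,y]$ of $w$ is \emph{$J$-smooth} if $x$ and $y$ are $J$-positions, all its $I$-positions are $J$-positions, and the following hold.
\begin{description}
\item[(S1)] If $w[x,y]=uv$ with $u,v$ non-empty, this cut is not a gap, and $\lst(u),\fst(v)\in I$, then $\lst(u)\,\fst(v)\in J$.
\item[(S2)] Every letter $X\notin I$ of $w[x,y]$ satisfies $E\om XE\os\in J$.
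\item[(S3)] If $E$ is not admissible, then $[x,y]$ is scattered and, unless $E$ is a scattered idempotent, has no gap.
\end{description}
\end{definition}

If $J$ is not $\omega$-stable, (S1) and (S2) force every position of $(x,y]$ to have a predecessor. If $J$ is not $\omega^*$-stable, they force every position of $[x,y)$ to have a successor. In both cases all letters are in $J$.

Smoothness is $\Log$-definable in constant rank. Only (S3) needs comment, so let $E$ be non-admissible. If $E$ is scattered, then $\Log=\FOs$. Otherwise (S3) says that there is no gap, which a cut quantifier expresses. The remaining logic is $\FOf$. There $J$ is neither $\omega$-stable nor $\omega^*$-stable by (F3), so $[x,y]$ is discrete and (S3) says that it is finite.

For $J$-positions $x<y$, define the \emph{core}
\[\kappa(x,y)=\rho_{w(x)}\;\pi\bigl(w|_{(x,y)}\bigr)\;\lambda_{w(y)}\ \in\ ESE.\]
Then $\pi(w[x,y])=\lambda_{w(x)}\kappa(x,y)\rho_{w(y)}$. By (F1), this value lies in $J$ exactly when $\kappa(x,y)\in\cH(E)$.

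If $x_0<x_1<\cdots$ are $J$-positions, the union of the intervals $[x_0,x_i]$ has value
\begin{equation}\label{eq:omega}
\lambda_{w(x_0)}\,\kappa(x_0,x_1)\,\kappa(x_1,x_2)\cdots.
\end{equation}
If all these cores are included in $E$, this is included in $\lambda_{w(x_0)}E\om$. If they all belong to $\cH(E)$, it equals $\lambda_{w(x_0)}E\om$. The latter follows from (F6), because $GE\om=GG\om=E\om$ for $G\in\cH(E)$.

\begin{lemma}\label{lem:groups}
If $J$ is not $\cH$-trivial, then $\Log$ can quantify over finite sets, $E$ is not admissible, and $J$-smooth intervals are finite.
\end{lemma}

\begin{proof}
Suppose that $\Log$ is an aperiodic logic and $X\in\cH(E)$. Since $J$ is settled, merge (A) gives $X\subseteq E$. Then $E\supseteq X\supseteq X^2\supseteq\cdots$, and some power of $X$ is $E$. So $X=E$, and $J$ is $\cH$-trivial. This proves the first claim. The other two hold because $J$ is neither $\omega$-stable nor $\omega^*$-stable, by (F3).
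\end{proof}

\begin{lemma}\label{lem:core}
Let $[x,y]$ be $J$-smooth, with $x<y$. If $E$ is admissible, then $\kappa(x,y)\subseteq E$. Otherwise $\kappa(x,y)\in\cH(E)$.
\end{lemma}

\begin{proof}
\textbf{Suppose $E$ is admissible.} Then $J$ is $\cH$-trivial, so $J\cap ESE=\{E\}$. Conditions (S1) and (S2) give the following equalities.
\begin{itemize}
\item $\rho_X\lambda_Y=E$ for consecutive letters $X,Y$.
\item $E\om\lambda_X=E$ if $X$ labels a $J$-position of $(x,y]$ without predecessor.
\item $\rho_XE\os=E$ if $X$ labels a $J$-position of $[x,y)$ without successor.
\item $E\om XE\os=E$ for each letter $X\notin I$.
\end{itemize}
In the product defining $\kappa(x,y)$, split each letter $X\in J$ of $w|_{(x,y)}$ into $\lambda_X\rho_X$. Then contract to $E$ each pair $\rho_X\lambda_Y$ that comes from consecutive positions. We distinguish three cases.

\emph{Case 1: $J$ is neither $\omega$-stable nor $\omega^*$-stable.} We obtain a product of copies of $E$ indexed by a discrete interval. Its value is $E$, or $E\om\pi(v)E\os$ with $v$ a word over $\{E\os E\om\}$. As $J$ is settled, merge (B) shows that it is included in $E$.

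\emph{Case 2: $J$ is $\omega$-stable but not $\omega^*$-stable.} Then $E$ is ordinal, and every $\rho_X$ has been contracted. The product starts with $E$ and has a last factor. Each factor $A$ is $E$ or some $\lambda_X$ with $E\lambda_X=E$, so $AE=A$ and $EA=E$. The value is therefore of the form $E\pi(v)E$ as in merge (C), and is included in $E$. The opposite case is dual.

\emph{Case 3: $J$ is both.} Choose $\alpha,\beta\in S$ with $\alpha E\os=E=E\om\beta$, and let $Z=E\os E\om$. Then $\alpha Z\beta=E$. This time we split each inner letter $X\in J$ into the three factors $(\lambda_X\alpha)\,Z\,(\beta\rho_X)$. At the two ends we write
\[\rho_{w(x)}=E\om\,(\beta\rho_{w(x)}),\qquad\lambda_{w(y)}=(\lambda_{w(y)}\alpha)\,E\os.\]
For consecutive positions we contract $(\beta\rho_X)(\lambda_Y\alpha)$ to the single factor $\beta E\alpha$. This gives $\kappa(x,y)=E\om\pi(v)E\os$. By the four equalities above, each letter $A$ of $v$ other than the inserted copies of $Z$ satisfies $E\om AE\os=E$.

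Each cut of the set of $J$-positions carries at most one such letter. Indeed, it contains at most one position of $w$, and such a position has no neighbour since $w$ is tidy. If it contains none, two letters could only come from consecutive positions, and these were contracted. So $v$ is $Z$-dense, and merge (B) gives $\kappa(x,y)\subseteq E$.

\textbf{Suppose $E$ is not admissible.} For $J$-positions $p\le q$ of $[x,y]$, put $p\sim q$ if $\pi(w[p,q])\in J$. By (F1) this defines an equivalence with convex classes. Suppose it has more than one class. Since $[x,y]$ is scattered, there are two consecutive classes $C<D$.

Let $p$ be the maximum of $C$ if there is one, and any point of $C$ otherwise. Let $u$ be the factor from $p$ to the end of the hull of $C$. By~\eqref{eq:omega}, $\pi(u)$ is $w(p)$ or $\lambda_{w(p)}E\om$. In both cases $\pi(u)\gL\lst(u)$. Dually, choose $q\in D$ and the factor $v$ from the start of the hull of $D$ to $q$, with $\pi(v)\gR\fst(v)$.

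Either $w[p,q]=uXv$ with $X\notin I$, or $w[p,q]=uv$. In the first case, tidiness gives $\lst(u)=E\om$ and $\fst(v)=E\os$, and (S2) applies. In the second case $\lst(u)\fst(v)\in J$. This is (S1) if the cut is not a gap. If it is a gap, then $E$ is scattered by (S3), and $E\om E\os=E$. In all cases (F1) gives $p\sim q$, a contradiction. Hence $x\sim y$.
\end{proof}

A subinterval of a $J$-smooth interval whose endpoints are $J$-positions is $J$-smooth. If $[x,y]$ and $[y,z]$ are $J$-smooth, so is $[x,z]$. Smoothness thus defines an equivalence on the $J$-positions. Call the hulls of its classes \emph{$J$-blocks}. They are pairwise disjoint, also for different $J$.

Positions outside these blocks keep their letters. A $J$-block, with first letter $X$ and last letter $Y$ when they exist, receives the following label.
\begin{center}
\begin{tabular}{l|cc}
 & last letter $Y$ & no last letter\\\hline
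first letter $X$ & $\lambda_X\rho_Y$ & $\lambda_XE\om$\\
no first letter & $E\os\rho_Y$ & $E\os E\om$
\end{tabular}
\end{center}
There is one exception. If $J$ is not $\cH$-trivial, a block with both endpoints is finite by Lemma~\ref{lem:groups}, and we label it by its exact value. By Lemma~\ref{lem:core}, \eqref{eq:omega} and its dual, each label includes the value of its block. So this is a compression of cost $O(n)$.

\begin{lemma}\label{lem:collapsing}
The output $w'$ is $I$-dense and collapsing.
\end{lemma}

\begin{proof}
The label of a $J$-block lies in $J\cup I'$, so $w'$ is $I$-dense. Suppose $x<y$ are $I$-positions of $w'$ with $\pi(w'[x,y])\notin I'$. This value lies in some class $J\subseteq I\setminus I'$, and so does the value of every factor of $w'[x,y]$ containing an $I$-position. In particular, all $I$-positions of $[x,y]$ are $J$-blocks. Let $t$ be the factor of $w$ that is compressed to $w'[x,y]$.

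Let $u'$ be a non-empty prefix of $w'[x,y]$ and $u$ the corresponding prefix of $t$. We claim:
\begin{equation}\label{eq:ends}
\text{if }\lst(u)\in I,\text{ then }\pi(u')\gL\lst(u).
\end{equation}
Since $\pi(u')\in J$, it suffices to show $\pi(u')\le_{\mathcal L}\lst(u)$. If $u'$ has a last letter, it is the label of a $J$-block, and it is $\le_{\mathcal L}\lst(u)$ by construction. Otherwise $\lst(u)=E\om$. By (F6), $\pi(u')=AG\om$, where the idempotent $G$ is the value of a factor with at least two positions. Then $G\in J$, and $G\om\gL E\om$ by (F2). This proves~\eqref{eq:ends}. The dual holds for suffixes.

Take an interval of $w$ from a $J$-position of block $x$ to a $J$-position of block $y$. We show that it is $J$-smooth, which contradicts $x\neq y$. The conditions on cuts and letters inside a $J$-block hold, because the block is an increasing union of smooth intervals.

Consider a cut $t=uv$ between blocks, with $\lst(u),\fst(v)\in I$. By \eqref{eq:ends} and (F1),
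\[\lst(u)\,\fst(v)\ \gJ\ \pi(w'[x,y]).\]
This gives (S1). The same argument, applied to $t=uXv$ with $X\notin I$ outside the $J$-blocks, gives (S2), since $w$ is tidy.

If a cut between blocks is a gap, the displayed relation gives $E\om E\os\in J$. Then $J$ is $\cH$-trivial and $E\om E\os=E$. By (F7) and the choice of $E$, the idempotent $E$ is scattered. So the gap is allowed by (S3).

Finally, let $E$ be non-admissible. If $w'[x,y]$ were not scattered, Shelah's lemma would give an infinite factor whose value is a shuffle idempotent. That value would be an admissible idempotent in $J$, which is impossible. So $w'[x,y]$ is scattered. Each $J$-block is scattered as well, hence so is $t$. This gives (S3).
\end{proof}

\subsection{Compressing runs, pairs and shuffles}\label{sec:collapse}

Now $(I,I')$ is a step of either kind, and $w$ is $I$-dense and collapsing. After tidying, we apply three kinds of compression. In each of them, a block with one position keeps its letter and every other block gets a label in $I'$. So the word stays $I$-dense and collapsing. Moreover, each factor of the output without $I'$-positions is a factor of the tidy word.

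\paragraph{Runs.}
Put $x<y$ in the same block if all letters of $[x,y]$ equal one $X\in I\setminus I'$, and $[x,y]$ is discrete (for $\FO$) or finite (for the other logics). For $\FOc$, finite means discrete and without gap.

Consider a block with at least two positions. Then $X^2\in I'$. If $\Log$ can quantify over finite sets, label the block by its value. This is a finite power of $X$, or $X\om$, $X\os$ or $X\os X\om$.

For the aperiodic logics, choose $k\le2^n$ with $X^k$ idempotent. Merge (A), applied to $X^{k+1}$, shows that $F=\bigcup_{i\ge k}X^i$ lies in $S$. It is an idempotent of $I'$. For $\FOc$, put $G=F$. For $\FO$, let $G$ be the result of merge (B) with base $F$ and $\cA=\emptyset$. In both cases $G\in I'$.

The set $G$ includes the value of every closed interval of the block with at least $k$ positions. For infinite discrete intervals, this follows from their order type and the inclusions $X\om\subseteq F\om$ and $X\os\subseteq F\os$. Label a block with $i<k$ positions by $X^i$. Label any other block by $G$, $G\om$, $G\os$ or $G\os G\om$, according to which endpoints it has. The last three labels are correct because such a block can be cut into successive closed intervals with at least $k$ positions each. The cost is $O(n)$.

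\paragraph{Pairs.}
Two consecutive letters in $I\setminus I'$ are now distinct subsets of $M$. For each $a\in M$ in turn, perform two compressions. First join all consecutive positions with letters $X,Y\in I\setminus I'$ such that $a\in X\setminus Y$. These pairs do not overlap, and their values $XY$ lie in $I'$. Then do the same for $a\in Y\setminus X$.

These $2n$ compressions each have constant cost. Afterwards no two consecutive letters lie in $I\setminus I'$. By tidiness, every factor with at least two positions and no $I'$-position now has a dense domain.

\paragraph{Shuffles.}
Put $x<y$ in the same block if both lie in an interval $(x',y')$ that is a perfect shuffle of letters outside $I'$. Two such intervals that meet use the same letters, and their union is again such an interval. So we get an equivalence of constant rank. Each block with several positions is the perfect shuffle of its set $\cA$ of letters. Label it by $\cA^\eta$, which lies in $I'$ because the block contains two $I$-positions.

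Suppose the output had an interval with two positions and no $I'$-position. It would be a dense factor left untouched by the last compression, contradicting Shelah's lemma. So the output is $I'$-dense. This proves Lemma~\ref{lem:step}, and with it Lemma~\ref{lem:main}.

\section{The complexity of separation}\label{sec:complexity}

\subsection{The upper bound}

The saturation can have exponential size, but its operations need only be nested to polynomial depth. Let $S_0$ be the submonoid generated by the sets $\{h(a)\}$. Let $S_{r+1}$ be the submonoid generated by $S_r$ and the results of the following \emph{operations} on arguments in $S_r$: the powers $E\om$ and $E\os$ of an idempotent, shuffles, and merges. By (F5), $S=\bigcup_rS_r$. Every argument of an operation is $\cJ$-above its result.

\begin{lemma}\label{lem:rounds}
$S=S_{4d}$.
\end{lemma}

\begin{proof}
Let $(I,I')$ be a step with $S\setminus I\subseteq S_r$. We show that $S\setminus I'\subseteq S_{r+4}$.

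In a squaring step, $I\setminus I'$ contains no idempotent. Consider an operation whose result is outside $I'$. Its arguments are $\cJ$-above an idempotent outside $I'$, namely $E$ or the shuffle itself. So they are outside $I$. Hence $S\setminus I'\subseteq S_{r+1}$.

In a removal step, fix a class $J\subseteq I\setminus I'$ and put $T_i=S_{r+1+i}$. A \emph{right limit} is an element of $J$ of the form $E\om$ with $E\in J$ idempotent. \emph{Left limits} are dual. Call a result in $J$ \emph{new at level $i\geq 1$} if its arguments are in $T_{i-1}$ but it is not. Every element of $T_i\cap J$ is a product of elements of $T_0$ and of results new at levels at most $i$.

Operations with all arguments outside $I$ have their result in $T_0$. So, by Lemma~\ref{lem:drop}, a merge gives nothing new. A new result is therefore a power $E\om$ or $E\os$ with $E\in J$, or a shuffle. By (F3), $J$ contains at most one shuffle, and it is both a left and a right limit.

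We use the following observation and its dual. \emph{If an idempotent $E\in J$ is a product of elements of $T_i$, one of which is a right limit, then $E\om\in T_i$.} Indeed, $J$ is then $\omega$-stable and $\cH$-trivial. The prefix of the product ending with that right limit is $\mathcal R$-equivalent to $E$ and $\mathcal L$-equivalent to $E\om$. So it equals $E\om$.

Let $E\om$ be new at level $i+1$, and write $E$ as a product as above. No factor is a right limit. So each new factor has the form $G\os$, with $G\in T_j\cap J$ and $G\os\notin T_j$ for some $j<i$. Write $G$ in the same way. No factor of $G$ is a left limit, by the dual observation. None is a right limit either, since $G\os=G\os G$ would place it in a factorization of $E$. Hence $G\in T_0$. It follows that $E\in T_1$ and $E\om\in T_2$. The same holds for $E\os$.

So the only result that can be new at a level above $2$ is the unique shuffle of $J$. Thus level $3$ or level $4$ adds nothing to $J$. Once a level adds nothing to $J$, no later level does. Therefore $J\subseteq T_3=S_{r+4}$.
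\end{proof}

\begin{lemma}\label{lem:ops}
The result of a shuffle or a merge involving a family $\cA$ is included in the result for a subfamily of at most $n$ sets. Operations with $|\cA|\le n$ can be evaluated in polynomial space.
\end{lemma}

\begin{proof}
Choose $\cA'\subseteq\cA$ with at most $n$ sets and the same union. Take a word occurring in the definition of the operation, and a choice of one element at each position. Relabel each position carrying a set of $\cA\setminus\cA'$ (other than $Z$, in merge (B)) by a set of $\cA'$ containing the chosen element. A perfect shuffle of $\cA$ becomes one of $\cA'$, and a $Z$-dense word stays $Z$-dense. This proves the first claim.

For the second, let $D\subseteq\{1,\dots,k\}^\cw$ be recognized by $g\colon\{1,\dots,k\}^\cw\to N$, and let $X_1,\dots,X_k\subseteq M$. Consider the words obtained from $D$ by replacing each occurrence of $i$ by an element of $X_i$. Their values can be read off the sub-$\cw$-monoid of $M\times N$ generated by the pairs $(x,g(i))$ with $x\in X_i$. By (F5), it is computed in polynomial space by a fixpoint iteration that enumerates subsets.

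For $E\om$, $E\os$, (B) and (C), we can take for $D$ a fixed MSO-definable language, with one letter standing for $\bigcup\cA$. For shuffles, $D$ consists of the perfect shuffle of $k\le n$ letters. It is recognized by a $\cw$-monoid with $k+6$ elements: the empty word, the letters, four kinds of longer factors according to which endpoints exist, and a zero. Merge (A) is immediate. The side conditions of merges use only these operations and products.
\end{proof}

Let $R_0$ be the family of non-empty subsets of members of $S_0$. Let $R_{r+1}$ be the family of non-empty subsets of products whose factors are in $R_r$, or are results of operations on $R_r$ with $|\cA|\le n$. By induction, Lemma~\ref{lem:ops} gives $S_r\subseteq R_r$, and Lemma~\ref{lem:sound} shows that all members of $R_r$ are pointlike. By Theorem~\ref{thm:pl} and Lemma~\ref{lem:rounds}, $R_{4d}$ is exactly the family of pointlike sets.

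To test $X\in R_{r+1}$, guess the factors one by one and store only the current product. To check a factor, enumerate the possible arguments, which take $O(n^2)$ bits, and test their membership in $R_r$ recursively. By Savitch's theorem, each level of the recursion runs deterministically in polynomial space. There are $O(n^3)$ levels. So pointlike sets, and hence condition (4) of Theorem~\ref{thm:main}, are decidable in \PSPACE.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Add a new identity and a zero to a finite monoid, and give the value zero to every word with infinitely many letters other than the new identity. The resulting $\cw$-monoid recognizes the same languages of finite words, so the upper bound applies. The reduction from automata to monoids and the lower bound are in~\cite[Section~3]{PZ18}.
\end{proof}

\subsection{The lower bound}

We reduce from the following problem. The input is a list of deterministic automata $\mathsf A_0,\dots,\mathsf A_m$, with $m\ge2$ and disjoint sets of states, whose languages $B_j\subseteq\Gamma^+$ are $\FO$-definable among finite words. The question is whether $\bigcap_jB_j$ is empty.

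This problem is \PSPACE-hard, by reduction from corridor tiling~\cite{Chl}. Write a tiling row by row, each tile with its column number. Let $B_0$ check the numbering, the horizontal constraints and the first and last rows. Let $B_j$ check the vertical constraints of column~$j$.

The next theorem treats all five logics, since they lie between $\FO$ and $\FOs$.

\begin{theorem}\label{thm:hard}
From such automata one can compute in polynomial time a $\cw$-monoid recognizing languages $K$ and $L$ with the following properties. If $\bigcap_jB_j=\emptyset$, they are $\FO$-separable. Otherwise they are not $\FOs$-separable.
\end{theorem}

\subsubsection{Perfect sets}

A set of positions \emph{accumulates on the left} of $x$ if $x$ is not the first position and the set meets $(y,x)$ for every $y<x$. The right side is dual. A non-empty set is \emph{perfect} if it accumulates on both sides of each of its points. A letter is \emph{perfect in $w$} if some perfect set of positions carries only that letter.

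\begin{lemma}\label{lem:perfect}
Let $w=\prod_{i\in\gamma}u_i$ with all $u_i$ non-empty. A letter $a$ is perfect in $w$ if and only if it is perfect in some $u_i$, or $\{i\mid u_i=a\}$ has a perfect subset in $\gamma$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Let $P$ be a perfect set of $a$-positions. If $P$ contains a position of $u_i$ that is neither first nor last in $u_i$, then these positions of $P$ form a perfect set in $u_i$. This happens whenever $P$ meets a factor $u_i$ with at least two positions. Otherwise $P$ consists of one-letter factors, and it is perfect in $\gamma$.
\end{proof}

\begin{lemma}\label{lem:hide}
Let $g$ be a morphism into an $\FOs$-monoid, and let $y_1,\dots,y_k$ be non-empty words. There is a word $u=\{v\}^\eta$, with the same set of letters as $y_1\cdots y_k$, such that:
\begin{itemize}
\item every letter perfect in $u$ is perfect in some $y_i$;
\item $(\{g(u)\}\cup Q)^\eta=g(u)$ for all $Q\subseteq\{g(y_1),\dots,g(y_k)\}$.
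\end{itemize}
\end{lemma}

\begin{proof}
Let $u_0=\{y_1y_1\}^\eta$ and $u_{r+1}=\{u_ry_1u_r\cdots u_ry_ku_r\}^\eta$. The first property holds for all $u_r$ by Lemma~\ref{lem:perfect}. The values $g(u_r)$ form a $\cJ$-decreasing sequence of shuffle idempotents. By (F3), $g(u_r)=g(u_{r+1})=e$ for some $r$. Then $e\,g(y_i)\,e\in\cH(e)=\{e\}$ for all $i$. Since $e$ is shuffle simple, $u=u_{r+1}$ works.
\end{proof}

\subsubsection{The two languages}

We define the languages in three layers.

\emph{Skeletons.} A skeleton is a word over the letters $c_0,\dots,c_m$ and $p_j,q_j$ for $1\le j<m$. We also write $p_m$ for $c_m$. Let $K''$ consist of the skeletons over $\{c_0,q_1,\dots,q_{m-1}\}$ in which no $q_j$ is perfect. Let $L''$ consist of the skeletons that contain $p_1$ and satisfy, for $1\le j<m$:
\begin{description}
\item[(a)] on each side of each $p_j$-position, $p_j$ and $p_{j+1}$ accumulate, and no $p_i$ or $c_i$ with $i<j$ does;
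\item[(b)] on each side of each $q_j$-position, no $c_i$ with $i>j$ accumulates.
\end{description}

\emph{Annotated words.} Let $V'$ consist of $\#$, the letters $p_j,q_j$ for $j<m$, and the transitions of the automata. The \emph{payload} of a $\#$-position is the longest factor of transitions immediately following it. Suppose every payload is a finite accepting run. The skeleton of the word is then obtained by deleting all transitions, and replacing $\#$ by $c_j$ when its payload is a run of $\mathsf A_j$. Let $K'$ and $L'$ consist of these words whose skeleton is in $K''$ and $L''$ respectively.

\emph{Encodings.} Let $V=\Gamma\cup\{\#,s_1,\dots,s_{m-1}\}$. The \emph{projection} $V'\to V$ sends a transition to its letter, $p_j$ and $q_j$ to $s_j$, and $\#$ to itself. Let $\Delta=\{d_t\mid t\in V'\}$ be a set of new letters. A \emph{$t$-tag} is a word over $\Delta$ whose only perfect letter is $d_t$.

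Consider a word over $V\cup\Delta$. Suppose that, for each $V$-position, the longest $\Delta$-factor immediately following it is a $t$-tag for some $t$ projecting to the letter of that position. The word then \emph{encodes} the word formed by these $t$. Let $K$ and $L$ consist of the encodings of words of $K'$ and $L'$ respectively.

\begin{lemma}\label{lem:small}
A $\cw$-monoid recognizing $K$ and $L$ is computable in polynomial time.
\end{lemma}

\begin{proof}
A map on words is a morphism onto its image if the value of a generalized concatenation is determined by the values of its factors. Call such a morphism \emph{small} if:
\begin{itemize}
\item it has polynomially many values, and its derived operations are computable in polynomial time;
\item each set $Q$ of values has a subset $Q_0$, of size bounded by an absolute constant, with $Q_1^\eta=Q^\eta$ whenever $Q_0\subseteq Q_1\subseteq Q$.
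\end{itemize}
By (F5), the image of a small morphism, its tables and a shuffle circuit are computable in polynomial time. A product of two small morphisms is small. We use four constructions.

\emph{Perfect letters.} Fix a set $\Theta$ of letters. Map a word of length at most one to itself. Map a longer word to its set of perfect letters in $\Theta$, replaced by $\top$ if it has more than one element. By Lemma~\ref{lem:perfect} this is a small morphism. It recognizes the $t$-tags and, with a test on the alphabet, $K''$.

\emph{Runs.} Map a non-empty finite path to its pair of end states, and every other non-empty word of transitions to zero. This is a small morphism.

\emph{Conditions (a) and (b).} The \emph{summary} of a set of skeleton letters lists the least and greatest indices of its letters $c_i$, and the two least indices of its letters $p_i$. The summary of a union is determined by those of its parts. Conditions (a) and (b) depend only on the summaries of the sets of accumulating letters. Map a non-empty word to:
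\begin{itemize}
\item the summary of its letters;
\item its first letter or, if there is none, the summary of the letters occurring in all its non-empty prefixes, and the dual data at the right end;
\item a bit telling whether (a) and (b) hold, ignoring the left side of the first position and the right side of the last.
\end{itemize}
In a concatenation, the summary at an ignored side of a factor is determined by the values of the other factors. So this is a morphism, and it recognizes $L''$. In a shuffle, every ignored side sees the summary of all the letters. At most four arguments determine that summary, and one more witnesses a violation if there is any. So the morphism is small.

\emph{Decoding.} Let $C,D$ be disjoint alphabets, and let $g_1\colon D^\cw\to T$ and $g_2\colon(C\times T)^\cw\to N$ be small. For $w$ over $C\cup D$, let $\hat w$ be its restriction to the $C$-positions, each paired with the $g_1$-value of the longest $D$-factor immediately following it. Map $w\in D^\cw$ to $g_1(w)$. Map any other $w$ to a triple:
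\begin{itemize}
\item the $g_1$-value of its longest prefix in $D^\cw$;
\item the $g_2$-value of $\hat w$ with its last letter removed, if it has one;
\item that last letter, or $\bot$.
\end{itemize}
Under concatenation, the only letter of $\hat w$ that can change is the last. Its $T$-component is multiplied by the value of the longest $D$-prefix of what follows, and the values of the other factors determine this. So we have a morphism, which determines $g_2(\hat w)$. A shuffle of words of $D^\cw$ is computed in $T$. Any other shuffle has the value $(1,Q^\eta,\bot)$, where $Q$ collects the values $g_2(\hat w)$ of its arguments. So the morphism is small.

Decoding once with runs gives $K'$ and $L'$. Decoding again with tags gives $K$ and $L$. In both cases a two-element $\cw$-monoid detects ill-formed decoded letters.
\end{proof}

\subsubsection{Correctness of the reduction}

\begin{lemma}
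If $\bigcap_jB_j=\emptyset$, then $K$ and $L$ are $\FO$-separable.
\end{lemma}

\begin{proof}
By relativizing to the $V$-positions, it suffices to separate the projections of $K'$ and $L'$. Call a $\#$-position \emph{$j$-bad} if the projection of its payload is not in $B_j$. Payloads are finite, so this is expressible in $\FO$ on the projection. Below, intervals and accumulation refer to the skeleton positions. Let $\varphi$ be the $\FO$-sentence saying:
\begin{enumerate}
\item[(i)] no position is $0$-bad;
\item[(ii)] for all $1\le j<m$ and all intervals $W=(y,y')$, the set $D_j(W)$ of those $s_j$-positions of $W$ on whose left the $j$-bad positions accumulate is not perfect.
\end{enumerate}
Projections of words of $K'$ satisfy $\varphi$. Consider a word of $L'$ whose projection satisfies (i). We show that (ii) fails.

Take the largest $j\le m$ for which some interval $W=(y,y')$ contains a $p_j$-position and no $i$-bad position with $i<j$. The value $j=1$ qualifies. The value $j=m$ does not, since the payload of a $c_m$-position of $W$ would give a word in all the $B_i$. By (a), we can shrink $W$ around its $p_j$-position so that it contains no $c_i$ with $i<j$.

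Let $x\in W$ carry $p_j$. Every interval $(x',x)\subseteq W$ with $x'<x$ contains a $p_{j+1}$-position. By maximality of $j$, it contains a $j$-bad position. So $x\in D_j(W)$.

Let $x\in W$ carry $q_j$. By (b) and the choice of $W$, all $\#$-positions sufficiently close to $x$ carry $c_j$, and these are not $j$-bad. So $x\notin D_j(W)$.

Thus $D_j(W)$ is the set of $p_j$-positions of $W$, which is perfect by (a).
\end{proof}

\begin{lemma}
If some word $w$ belongs to every $B_j$, then $K$ and $L$ are not $\FOs$-separable.
\end{lemma}

\begin{proof}
Let $g$ be a morphism from $(V\cup\Delta)^\cw$ into an $\FOs$-monoid. By Theorem~\ref{thm:CS}, it suffices to find a word of $K$ and a word of $L$ with the same image.

Apply Lemma~\ref{lem:hide} to the one-letter words $d_t$, obtaining $u$. By Lemma~\ref{lem:perfect}, $\tau_t=\{u,d_t\}^\eta$ is a $t$-tag. All the $\tau_t$ have the image $g(u)$. So, when an annotated word is encoded with these tags, its image depends only on its projection.

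Expand a skeleton into an annotated word by replacing each $c_j$ with $\#$ followed by the accepting run of $\mathsf A_j$ on $w$. The image of the encoding then depends only on the \emph{shadow} of the skeleton, obtained by $c_j\mapsto\#$ and $p_j,q_j\mapsto s_j$ for $j<m$ in the latter two cases. It is given by a morphism $g'$ on $\{\#,s_1,\dots,s_{m-1}\}^\cw$. We need shadows of words of $K''$ and $L''$ with the same image under $g'$.

For $j=m,\dots,1$ we build words $k_j,\ell_j$ over $\{\#,s_j,\dots,s_{m-1}\}$ such that:
\begin{itemize}
\item $g'(k_j)=g'(\ell_j)$, and no $s_i$ is perfect in $k_j$;
\item $\ell_j$ is the shadow of a skeleton that satisfies (a) and (b), contains $p_j$, and uses only indices at least $j$.
\end{itemize}
Take $k_m=\ell_m=\#$, with skeleton $c_m$. For $j<m$, obtain $k_j$ by applying Lemma~\ref{lem:hide} to $g'$ and the words $\#$, $s_j$, $k_{j+1}$. Put
\[\ell_j=\{k_j,\ s_j,\ \ell_{j+1}\}^\eta.\]
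Then $g'(\ell_j)=\{g'(k_j),g'(s_j),g'(k_{j+1})\}^\eta=g'(k_j)$.

For the skeleton of $\ell_j$, read $\#$ as $c_j$ and $s_i$ as $q_i$ inside the copies of $k_j$. Read the one-letter factors $s_j$ as $p_j$, and use the previous skeleton inside the copies of $\ell_{j+1}$. Condition (a) holds at the new $p_j$-positions, because all three kinds of factor occur densely. The remaining conditions are checked inside a copy of $k_j$, or of $\ell_{j+1}$ when $j+1<m$, since these words have no endpoints. They hold by construction and by induction.

Finally, $\ell_1$ is the shadow of a word of $L''$. Reading $\#$ as $c_0$ and $s_i$ as $q_i$ shows that $k_1$ is the shadow of a word of $K''$.
\end{proof}

The last three lemmas prove Theorem~\ref{thm:hard}. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

For the five classes of expressions of Colcombet and Sreejith, one saturation describes the pointlike sets. The classes differ only in which idempotents are admissible and in whether groups are merged. Separation is \PSPACE-complete in each case, and separators of polynomial quantifier rank suffice. We have not tried to optimize the exponent $4$ in the rank bound, and we give no bound on the size of the separating expressions.

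\end{document}
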